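\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newenvironment{prf}[1][Proof]{\par\smallskip\noindent\textit{#1. --- }}{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\OO}{\mathcal O}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ddbar}{\partial\overline\partial}
\newcommand{\tm}{\widetilde m}

\title{Extremal values of Bergman kernels\\ on punctured Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

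\begin{document}
\maketitle

\begin{abstract}
By a theorem of Auvray, Ma and Marinescu, the Bergman kernel of the $p$-th power of a positive line bundle agrees near a Poincar\'e cusp with that of the punctured disc up to $\OO(p^{-\infty})$. We replace this asymptotic statement by a two-sided inequality of Grunsky type. It holds for each $p\ge3$ under a semipositivity condition, and it involves only the radius of the cusp. Its constants are exact: we determine the supremum and the infimum of the Bergman kernel function over all surfaces with a given cusp. On a fixed surface, the error is exponentially smaller than our bound if and only if the cusp can be enlarged. Finally we drop the positivity of the curvature, find the largest disc on which localization survives, and show that this disc is nonempty exactly when the bundle has positive degree.
\end{abstract}

\tableofcontents

\section{Introduction}

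In this paper we determine how far the Bergman kernel of a punctured Riemann surface can be from its local model near a puncture. We first bound the kernel from above and from below by two explicit kernels, for each value of the tensor power. We then construct surfaces which show that these bounds are exact.

The setting is that of Auvray, Ma and Marinescu \cite{AMM1}. Let $\Sigma=\overline\Sigma\smallsetminus D$ be the complement of a nonempty finite set in a compact connected Riemann surface, and let $\omega_\Sigma$ be a Hermitian form on $\Sigma$. Let $L\to\overline\Sigma$ be a holomorphic line bundle with a Hermitian metric $h$ which is smooth over $\Sigma$, of curvature $R^L$. On the punctured unit disc $\D^*$ put
\[
t=t(z)=\big|\!\log(|z|^2)\big|,\qquad \omega_{\D^*}=\frac{i\,dz\wedge d\overline z}{|z|^2t^2}\,.
\]
The hypotheses of \cite{AMM1} are the following.
\begin{itemize}
\item[($\alpha$)] Near each point of $D$ there are a coordinate $z$ centered at that point and a holomorphic frame $\mathfrak e$ of $L$ with $|\mathfrak e|_h^2=t$.
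\item[($\beta$)] In these coordinates $\omega_\Sigma=\omega_{\D^*}$ near $D$, and $iR^L\ge\varepsilon\omega_\Sigma$ on $\Sigma$ for some $\varepsilon>0$.
\end{itemize}
Throughout we fix $a\in D$ and $0<r<1$ such that $z$ and $\mathfrak e$ are defined on a neighborhood in $\Sigma\cup\{a\}$ of the closed disc $\{|z|\le r\}$, and
\begin{equation}\label{e:cusp}
|\mathfrak e|_h^2=t,\quad \omega_\Sigma=\omega_{\D^*}\qquad\text{on }V:=\D_r^*=\{t>T\},\quad T:=\big|\!\log(r^2)\big|.
\end{equation}

Let $\{S_i\}$ be an orthonormal basis of the space $H^0_{(2)}(\Sigma,L^p)$ of holomorphic sections which are square integrable for $h^p$ and $\omega_\Sigma$. The Bergman kernel is $B_p(x,y)=\sum_iS_i(x)\otimes S_i(y)^*$, and the Bergman kernel function is $B_p(x)=B_p(x,x)$. We write $B_p^{\D^*}$ for the corresponding objects of the model $(\D^*,\omega_{\D^*})$, with the trivial bundle and the metric $|1|^2=t$. The main theorem of \cite{AMM1} states that, for $r<e^{-1}$, all $k,\ell,\alpha\ge0$ and $p\gg1$,
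\begin{equation}\label{e:AMM}
\big|B_p-B_p^{\D^*}\big|_{C^k(h^p)}(x,y)\le C_{k,\ell,\alpha}\,p^{-\ell}\,t(x)^{-\alpha}t(y)^{-\alpha}\qquad\text{on }\D^*_{r/2}\times\D^*_{r/2}.
\end{equation}
Here $|\cdot|_{C^k(h^p)}$ is the sum of the pointwise norms of the covariant derivatives of order at most $k$. The constants depend on the surface.

Our first result needs only the condition
\begin{itemize}
\item[($\gamma_p$)] $p\,iR^L+\ric_{\omega_\Sigma}\ge0$ on $\Sigma$.
\end{itemize}
It follows from ($\beta$) for all large $p$, since $\ric_{\omega_\Sigma}=-2\omega_\Sigma$ near $D$. For $p\ge3$ and $\ell\ge1$ set $n=p-2$, $\nu=n/T$, and
\begin{equation}\label{e:kappa}
\begin{gathered}
m_\ell=2\pi\int_T^\infty t^ne^{-\ell t}\,dt,\qquad
\tm_\ell=2\pi\int_T^\infty\Big(1-\frac Tt\Big)t^ne^{-\ell t}\,dt,\\
\kappa^+_\ell=\frac1{m_\ell},\qquad \kappa^-_\ell=\frac{1-\ell/\nu}{\tm_\ell},\\
B_p^\pm(x)=t(x)^p\sum_{\ell\ge1}\kappa_\ell^\pm|x|^{2\ell},\qquad E_p=B_p^+-B_p^-.
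\end{gathered}
\end{equation}
These quantities depend only on $p$ and $r$. On $V$ we expand $S_i=\sum_{j\ge1}a_j(S_i)z^j\mathfrak e^p$. The Taylor coefficients of the Bergman kernel are then $A_{j\ell}=\sum_ia_j(S_i)\overline{a_\ell(S_i)}$.

\begin{thm}\label{t:main}
Let $p\ge3$ and assume {\rm($\gamma_p$)}. For every finitely supported complex sequence $\xi$,
\begin{equation}\label{e:main1}
\sum_\ell\kappa_\ell^-|\xi_\ell|^2\le\sum_{j,\ell}A_{j\ell}\,\overline\xi_j\xi_\ell\le\sum_\ell\kappa_\ell^+|\xi_\ell|^2.
\end{equation}
For all $x,y\in\D_r^*$,
\begin{equation}\label{e:main2}
B_p^-(x)\le B_p(x)\le B_p^+(x),\qquad
\big|B_p(x,y)-B_p^{\D^*}(x,y)\big|_{h^p}\le\sqrt{E_p(x)E_p(y)}.
\end{equation}
\end{thm}

\begin{rmk}\label{r:gen}\rm
The proof uses only \eqref{e:cusp} and ($\gamma_p$), and involves $L$ only through $L^p$. So $\Sigma\cup\{a\}$ may be any Riemann surface, and $\omega_\Sigma$ need not be complete.
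\end{rmk}

Let $\mathscr X_p(r)$ be the class of all $(\Sigma,\omega_\Sigma,L,h,a)$ satisfying ($\alpha$), ($\beta$), ($\gamma_p$) and \eqref{e:cusp}. The genus and the degree are arbitrary. The next theorem gives the extreme values of the kernel on this class, with no error term.

\begin{thm}\label{t:exact}
Let $p\ge3$, and take suprema and infima over $\mathscr X_p(r)$.
\begin{itemize}
\item[\rm(i)] For every $\ell\ge1$, $\ \sup A_{\ell\ell}=\kappa_\ell^+$ and $\inf A_{\ell\ell}=\max(\kappa_\ell^-,0)$.
\item[\rm(ii)] For every $x\in\D_r^*$, $\ \sup B_p(x)=B_p^+(x)$, and $\inf B_p(x)$ is the value of the variational problem \eqref{e:Lambda} on the circle, with $\xi_\ell=t(x)^{p/2}\overline x^\ell$.
\item[\rm(iii)] There are radii $r_p$, positive for $p>T+2$ and tending to $r$ as $p\to\infty$, such that
\[
\inf B_p(x)=B_p^-(x)\qquad\text{for }0<|x|\le r_p.
\]
\end{itemize}
\end{thm}

One cannot take $r_p=r$, because $B_p^-(x)\to-\infty$ as $|x|\to r$. In the thin annulus $r_p<|x|<r$ we have the variational formula but no closed expression.

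A study of the kernels $B_p^\pm$ gives the size of the error. We write $\sim$ when the quotient of the two sides tends to $1$ as $p\to\infty$.

\begin{crl}\label{c:size}
Let $0<r'<r$ and $q(x)=4tT/(t+T)^2$, with $t=t(x)$. Uniformly for $0<|x|\le r'$,
\begin{equation}\label{e:size}
\begin{gathered}
E_p(x)\sim\frac1{2\sqrt{\pi p}}\,\frac t{t-T}\,q(x)^{p-1}B_{2p-1}^{\D^*}(rx),\\
\sup_{\mathscr X_p(r)}\big(B_p-B_p^{\D^*}\big)(x)\sim E_p(x),\qquad
\inf_{\mathscr X_p(r)}\big(B_p-B_p^{\D^*}\big)(x)\sim-\frac1p\Big(\frac{t+T}{t-T}\Big)^2E_p(x).
\end{gathered}
\end{equation}
For each $k$ there is $C=C(k,r,r')$ such that, if $p\ge3$ and {\rm($\gamma_p$)} holds, then for $0<|x|,|y|\le r'$,
\begin{equation}\label{e:Ck}
\begin{gathered}
\big|B_p-B_p^{\D^*}\big|_{C^k(h^p)}(x,y)\le C\big(p\,t(x)t(y)\big)^k\sqrt{E_p(x)E_p(y)},\\
\big|B_p(x)/B_p^{\D^*}(x)-1\big|\le Cp^{-1/2}q(r')^p.
\end{gathered}
\end{equation}
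\end{crl}

We have $q(x)\le\min(q(r'),4T/t)$ with $q(r')<1$, and $\sup B_p^{\D^*}=\OO(p^{3/2})$ by \cite[Corollary 3.6]{AMM1}. So \eqref{e:Ck} contains \eqref{e:AMM}. By \eqref{e:size}, any bound $|B_p-B_p^{\D^*}|_{h^p}(x,y)\le\phi_p(x)\phi_p(y)$ valid on $\mathscr X_p(r)$ has $\phi_p^2\ge(1-o(1))E_p$ on $\D^*_{r'}$. Thus \eqref{e:main2} is optimal among bounds of product form, leading constant included.

The nearly extremal surfaces in Theorem \ref{t:exact} depend on $p$ and $x$. On a fixed surface one gains every power of $p$, but an exponential gain occurs only for the obvious reason.

\begin{thm}\label{t:fixed}
Assume {\rm($\alpha$)} and {\rm($\beta$)}, and set
\[
\delta_p=\sup_{x,y\in\D_r^*}\frac{|B_p(x,y)-B_p^{\D^*}(x,y)|_{h^p}}{\sqrt{E_p(x)E_p(y)}}\,.
\]
Then $\delta_p=\OO(p^{-\infty})$. Moreover, $\delta_p=\OO(e^{-\varepsilon p})$ for some $\varepsilon>0$ if and only if \eqref{e:cusp} holds on a strictly larger punctured disc.
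\end{thm}

We next remove the curvature hypothesis. Let $r_0\in[0,r]$ be the supremum of the radii $r'\le r$ for which there is a smooth function $\psi\le0$ on $\Sigma$ with
\begin{equation}\label{e:psi}
\psi=0\ \text{ on }\D_{r'}^*,\qquad iR^L+i\ddbar\psi\ge\varepsilon\omega_\Sigma\ \text{ for some }\varepsilon>0.
\end{equation}
We put $r_0=0$ if there is no such radius.

\begin{thm}\label{t:nopos}
Assume {\rm($\alpha$)} and that $\omega_\Sigma=\omega_{\D^*}$ near each puncture, with no sign condition on $R^L$.
\begin{itemize}
\item[\rm(i)] If $0<r'<r_0$, then \eqref{e:main1} and \eqref{e:main2} hold for all large $p$, with $r$ replaced by $r'$.
\item[\rm(ii)] We have $r_0>0$ if and only if $\deg L>0$.
\item[\rm(iii)] If $r_0<r'<r$, then $\min_{|x|=r'}B_p(x)$ tends to $0$ exponentially fast, while $B_p^{\D^*}(r')\sim p/2\pi$.
\end{itemize}
\end{thm}

So \eqref{e:AMM} holds on some neighborhood of the puncture exactly when $\deg L>0$. The disc $\D^*_{r_0}$ plays the part of the contact set in Berman's work on equilibrium metrics \cite{Be1}.

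Let us compare with earlier work. Auvray, Ma and Marinescu \cite{AMM2} proved that $B_p/B_p^{\D^*}=1+\OO(p^{-\infty})$. Zhou \cite{Zh} extended this and \eqref{e:AMM} to complex hyperbolic cusps, and Liu and Zielinski \cite{LZ} treated semipositive curvature vanishing to finite order. These results have errors $\OO(p^{-\infty})$. The closest quantitative result is due to Sun \cite{Su1}. He bounded the relative error explicitly for $|x|\le\exp(-(p-2)^{3/8})$ and $p$ large, with constants depending on $\deg L$ and on curvature bounds. Exponentially small errors at interior points of constant curvature go back to Berman \cite{Be2}. Exact formulas as sums over the fundamental group are available for hyperbolic manifolds \cite{Su2} and for other quotients of finite volume \cite{ILMM}. Explicit bounds on compact surfaces, in terms of curvature and injectivity radius, are given in \cite{Wa,Te}.

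The upper bound in \eqref{e:main1} is the classical monotonicity of Bergman kernels. For the lower bound we adapt to line bundles the area principle behind the Grunsky inequalities, see \cite{BS,Ne}. It takes here the form of a Bochner--Kodaira identity with boundary term. The function $W_G$ of Section \ref{S:area} is modeled on the circumferential mean valence of \cite{Ha}. The converse is proved by attaching handles to the surface.

Since no global constant occurs in Theorem \ref{t:main}, it applies to all Fuchsian groups at once. As in \cite{AMM1}, let $B_p^\Gamma$ be the Bergman kernel function of the cusp forms of weight $2p$ of $\Gamma$, for the area form $\frac12y^{-2}dx\wedge dy$.

\begin{crl}\label{c:cusp}
Let $\Gamma\subset\operatorname{PSL}(2,\R)$ be a cofinite Fuchsian group, possibly with elliptic elements, in which $\tau\mapsto\tau+1$ generates the stabilizer of $\infty$. Take $T=4\pi$. Then for all $p\ge2$ and $\im\tau>1$,
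\[
B_{2p}^-(e^{2\pi i\tau})\le B_p^\Gamma(\tau)\le B_{2p}^+(e^{2\pi i\tau}).
\]
\end{crl}

Here is the plan of the paper. Section \ref{S:prelim} expresses the Bergman kernel through an energy. Section \ref{S:disc} studies the kernels $B_p^\pm$. In Section \ref{S:area} we prove the area inequality, and in Section \ref{S:extr} we construct the surfaces which saturate it. The results above are proved in Section \ref{S:proofs}. Appendix \ref{app} contains the proof of a technical statement, Lemma \ref{l:wind}.

\section{Preliminaries}\label{S:prelim}

In Section \ref{ss:forms} we view sections of $L^p$ as twisted $1$-forms and collect some identities. In Section \ref{ss:cusp} we compute in the cusp. From now on $p\ge3$, and $f_+$ denotes the positive part of a function or of a $2$-form $f$.

\subsection{Sections as twisted forms}\label{ss:forms}

Let $F=L^p\otimes T^{(1,0)}\Sigma$. A section $S$ of $L^p$ is an $F$-valued $(1,0)$-form. We give $F$ the metric for which $|S|^2_{h^p}\omega_\Sigma=iS\wedge\overline S$, the product being taken with this metric. Then $iR^F=p\,iR^L+\ric_{\omega_\Sigma}$, so ($\gamma_p$) means $iR^F\ge0$.

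Let $\nabla=\nabla'+\nabla''$ be the Chern connection of $F$, and let $P$ be the orthogonal projection onto $H^0_{(2)}(\Sigma,L^p)$. By Stokes' theorem and Weyl's lemma, an $L^2$ section of $L^p$ is holomorphic if and only if it is orthogonal to $\nabla'u$ for all $u\in C_0^\infty(\Sigma,F)$. Hence, for every $L^2$ section $k$,
\begin{equation}\label{e:proj}
\|Pk\|=\inf_u\|k-\nabla'u\|,\qquad \|k-Pk\|=\sup_u\frac{|\langle k,\nabla'u\rangle|}{\|\nabla'u\|}\,.
\end{equation}
By density one may also allow compactly supported $u$ of class $W^{1,2}$.

The \emph{Jacobian} of a section $u$ of $F$ is the real $2$-form $J(u)=i\nabla u\wedge\overline{\nabla u}$. It depends on the metric and the connection of $F$, but not on the complex structure. If $\nabla u=A\,d\zeta+B\,d\overline\zeta$ in a local coordinate, then $J(u)=(|A|^2-|B|^2)\,i\,d\zeta\wedge d\overline\zeta$. So for any conformal Riemannian metric $g$,
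\begin{equation}\label{e:energy}
i\nabla'u\wedge\overline{\nabla'u}=\tfrac12\big(|\nabla u|_g^2\,dv_g+J(u)\big)\ge J(u)_+.
\end{equation}
Where $u\ne0$, write $\nabla u=(d\log|u|+i\alpha_u)u$ with a real $1$-form $\alpha_u$. Then
\begin{equation}\label{e:alpha}
J(u)=d|u|^2\wedge\alpha_u,\qquad d\alpha_u=-iR^F.
\end{equation}
Similarly $J(u)=d\im\langle\nabla u,u\rangle+|u|^2\,iR^F$ everywhere. Integrating gives the Bochner--Kodaira inequality
\begin{equation}\label{e:BK}
\|\nabla'u\|^2\ge\int_\Sigma|u|^2\,iR^F,\qquad u\in C_0^\infty(\Sigma,F).
\end{equation}

\subsection{Computations in the cusp}\label{ss:cusp}

On $V$ put $w=\log z=-t/2+i\theta$, so that $\partial_w=-\partial_t-\frac i2\partial_\theta$ and $\omega_{\D^*}=t^{-2}d\theta\wedge dt$. Write $\mathfrak e^p=dw\otimes\mathfrak f$. Then $\mathfrak f$ is a holomorphic frame of $F$ with $|\mathfrak f|^2=t^n$. We usually omit $\mathfrak e^p$. The monomials $z^\ell$, $\ell\ge1$, form an orthogonal basis of $H^0_{(2)}(V,L^p)$, and $\|z^\ell\|_V^2=m_\ell$.

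Call a sequence $\xi=(\xi_\ell)_{\ell\ge1}$ \emph{admissible} if $\xi_\ell=\OO(s^\ell)$ for some $s<r$. Let $k_\xi$ be the section equal to $\sum\xi_\ell z^\ell/m_\ell$ on $V$ and to $0$ elsewhere. For holomorphic $S$ we have $\langle S,k_\xi\rangle=\sum a_\ell(S)\overline\xi_\ell$. Therefore
\begin{equation}\label{e:A}
A[\xi]:=\sum_{j,\ell}A_{j\ell}\overline\xi_j\xi_\ell=\sup_{S\in H^0_{(2)}(\Sigma,L^p)}\frac{|\sum a_\ell(S)\overline\xi_\ell|^2}{\|S\|^2}=\|Pk_\xi\|^2\le\|k_\xi\|^2=\sum_\ell\kappa_\ell^+|\xi_\ell|^2.
\end{equation}
For $\xi_\ell=t(x)^{p/2}\overline x^\ell$ we get $A[\xi]=B_p(x)$.

The \emph{trace} of a section $u=v\mathfrak f$ of $F$ is the function $G(\theta)=T^{n/2}v(T,\theta)$. This is the restriction of $u$ to the circle $\partial V=\{t=T\}$, written in the unit frame $t^{-n/2}\mathfrak f$. We put
\[
G_\ell=\frac1{\sqrt{2\pi}}\int_0^{2\pi}G(\theta)e^{-i\ell\theta}d\theta\quad(\ell\in\Z),\qquad b_\ell=2\pi T^ne^{-\ell T}.
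\]

\begin{lem}\label{l:int}
Let $G\in C^\infty(\R/2\pi\Z,\C)$. Let $u$ run over the smooth sections of $F$ on $\{t\ge T\}$ which vanish for large $t$ and have trace $G$. Then $\langle\nabla'u,z^\ell\rangle_V=\sqrt{b_\ell}\,G_\ell$, and
\[
\inf_u\|k_\xi-\nabla'u\|_V^2=\sum_{\ell\ge1}\frac{|\xi_\ell-\sqrt{b_\ell}\,G_\ell|^2}{m_\ell}\,.
\]
\end{lem}

\begin{prf}
We have $\nabla'u=t^{-n}\partial_w(t^nv)\,dw\otimes\mathfrak f$. So
\[
\langle\nabla'u,z^\ell\rangle_V=\int_0^{2\pi}\!\!\int_T^\infty\partial_w\big(t^nv\,\overline z^\ell\big)\,dt\,d\theta=T^nr^\ell\int_0^{2\pi}v(T,\theta)e^{-i\ell\theta}d\theta=\sqrt{b_\ell}\,G_\ell.
\]
Thus the stated sum is the squared norm of the projection of $k_\xi-\nabla'u$ onto $H^0_{(2)}(V,L^p)$. We may add any element of $C_0^\infty(V,F)$ to $u$, so the claim follows from \eqref{e:proj} on $V$.
\end{prf}

\section{The extremal kernels on the punctured disc}\label{S:disc}

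This section concerns only the quantities \eqref{e:kappa}. We give exact formulas in \S\ref{ss:coef} and asymptotics in \S\ref{ss:asym}.

\subsection{Expression of the coefficients}\label{ss:coef}

The squared norm of $z^\ell$ on $\D^*$ is $m_\ell^0=2\pi\,n!/\ell^{n+1}$. So the coefficient matrix $A^0$ of $B_p^{\D^*}$ is diagonal, with entries $\kappa^0_\ell=1/m_\ell^0$. Integration by parts gives $\ell m_\ell=b_\ell+2\pi n\int_T^\infty t^{n-1}e^{-\ell t}dt$. Hence
\begin{equation}\label{e:ibp}
b_\ell+(\nu-\ell)m_\ell=\nu\,\tm_\ell,\qquad
d_\ell:=\kappa_\ell^+-\kappa_\ell^-=\frac{b_\ell}{\nu\,m_\ell\tm_\ell}\ge\frac{b_\ell(\kappa_\ell^0)^2}\nu\,.
\end{equation}
Writing $\int_T^\infty=\int_0^\infty-\int_0^T$, we also find
\begin{equation}\label{e:compl}
\begin{split}
m_\ell&=m_\ell^0-b_\ell\int_0^T\Big(1-\frac sT\Big)^ne^{\ell s}ds,\\
\tm_\ell&=\Big(1-\frac\ell\nu\Big)m_\ell^0+\frac{b_\ell}T\int_0^Ts\Big(1-\frac sT\Big)^{n-1}e^{\ell s}ds.
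\end{split}
\end{equation}
In particular $\kappa_\ell^-<\kappa_\ell^0<\kappa_\ell^+$. For fixed $p$ we have $\kappa_\ell^\pm=\OO(\ell^3r^{-2\ell})$, so the series $B_p^\pm$ converge on $\D_r^*$.

We note two monotonicity properties. The moment sequences $m_\ell$ and $\tm_\ell$ are log-convex, so $d_\ell$ is log-concave. Next, $b_\ell/\tm_\ell$ and $m_\ell^0/m_\ell=n!/\int_{\ell T}^\infty s^ne^{-s}ds$ increase with $\ell$. Hence $d_\ell/\kappa^0_\ell$ increases with $\ell$, and consequently
\begin{equation}\label{e:mono}
E_p(x)/B_p^{\D^*}(x)\ \text{ increases with }|x|.
\end{equation}

\subsection{Asymptotics up to the puncture}\label{ss:asym}

\begin{prop}\label{p:asym}
Let $0<r'<r$. Uniformly for $0<|x|\le r'$, the first formula of \eqref{e:size} holds, and
\[
B_p^+-B_p^{\D^*}\sim E_p,\qquad B_p^{\D^*}-B_p^-\sim\frac1p\Big(\frac{t+T}{t-T}\Big)^2E_p.
\]
Put $\ell_*=(2n+2)/(t+T)$. For all $k\ge0$ and $\eta>0$ there is $c>0$ such that, uniformly in $x$,
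\begin{equation}\label{e:conc}
t^p\sum_{|\ell-\ell_*|>\eta n}\ell^kd_\ell|x|^{2\ell}=\OO(e^{-cp})E_p(x).
\end{equation}
\end{prop}

\begin{prf}
The quotient $2T/(t+T)$ stays away from $1$. Decreasing $\eta$, we may therefore choose $\varepsilon>0$ with $\ell_*+\eta n\le(1-2\varepsilon)\nu$ for all $x$ and large $p$.

Let $\ell\le(1-\varepsilon)\nu$. By Stirling's formula, $b_\ell/m_\ell^0=\ell(\ell T)^ne^{-\ell T}/n!$ is exponentially small. Substitute $s=s'/n$ in the two integrals of \eqref{e:compl}. By dominated convergence they are equivalent to $(\nu-\ell)^{-1}$ and $(\nu-\ell)^{-2}$, uniformly in $\ell$. Thus, uniformly in this range,
\begin{equation}\label{e:coefas}
d_\ell\sim\frac{b_\ell(\kappa_\ell^0)^2}{\nu(1-\ell/\nu)},\qquad\kappa_\ell^+-\kappa_\ell^0\sim d_\ell,\qquad\kappa_\ell^0-\kappa_\ell^-\sim\frac{d_\ell}{n(1-\ell/\nu)^2}\,.
\end{equation}

Put $w_\ell=t^pb_\ell(\kappa_\ell^0)^2|x|^{2\ell}/\nu$, so that $\sum w_\ell\le E_p(x)$ by \eqref{e:ibp}. Up to a factor independent of $\ell$, we have $w_\ell=\ell^{2n+2}e^{-\ell(t+T)}$. Comparing with the series of $B^{\D^*}_{2p-1}(rx)$ gives
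\begin{equation}\label{e:sumw}
\sum_\ell w_\ell=\frac{(2n+1)!}{4^{n+1}n\,(n!)^2}\,\frac t{t+T}\,q(x)^{p-1}B_{2p-1}^{\D^*}(rx),
\end{equation}
and the first factor is equivalent to $1/(2\sqrt{\pi p})$.

The logarithmic derivative of $\lambda^{2n+2}e^{-\lambda(t+T)}$ is $(t+T)(\ell_*-\lambda)/\lambda$. Since $\ell_*=\OO(n)$, it is bounded away from $0$ for $|\lambda-\ell_*|\ge\eta n/2$. So $w_\ell$ decays geometrically outside this window, at a uniform rate. By \eqref{e:coefas}, so does $t^pd_\ell|x|^{2\ell}$ as long as $\ell\le(1-\varepsilon)\nu$. By log-concavity this decay persists for all larger $\ell$. This proves \eqref{e:conc}, and the same bound for $w_\ell$ relative to $\sum w_\ell$.

For the remaining indices, $1-\ell/\nu=(t-T)/(t+T)+\OO(\eta)+o(1)$. Both $\kappa_\ell^+-\kappa_\ell^0$ and $\kappa_\ell^0-\kappa_\ell^-$ lie in $[0,d_\ell]$, and $\eta$ is arbitrarily small. So \eqref{e:conc}, \eqref{e:coefas} and \eqref{e:sumw} give the three equivalents.
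\end{prf}

\section{The area inequality}\label{S:area}

Lemma \ref{l:int} gives the least energy inside the cusp for a prescribed trace. We now bound the energy outside the cusp in terms of the trace alone. For $G\in C^\infty(\R/2\pi\Z,\C)$ and $\varrho>0$ set
\[
W_G(\varrho)=\int_{\{|G|^2>\varrho\}}\Big(\nu-\im\frac{G'}G\Big)d\theta.
\]
By Fubini's theorem $W_G$ is integrable, and
\begin{equation}\label{e:intW}
\int_0^\infty W_G\,d\varrho=\int_0^{2\pi}\big(\nu|G|^2-\im(\overline GG')\big)d\theta=\sum_{\ell\in\Z}(\nu-\ell)|G_\ell|^2.
\end{equation}
For admissible $\xi$ we define
\begin{equation}\label{e:Lambda}
\Lambda[\xi]=\inf_G\Big\{\sum_{\ell\ge1}\frac{|\xi_\ell-\sqrt{b_\ell}\,G_\ell|^2}{m_\ell}+\int_0^\infty(W_G)_+\,d\varrho\Big\}.
\end{equation}

\begin{lem}\label{l:area}
Assume {\rm($\gamma_p$)}. If $u\in C_0^\infty(\Sigma,F)$ has trace $G$, then
\[
\|\nabla'u\|^2_{\Sigma\smallsetminus V}\ge\int_0^\infty(W_G)_+\,d\varrho.
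\]
\end{lem}

\begin{prf}
Let $\phi\in C_0^\infty((0,\infty),[0,1])$ and $\Phi(\varrho)=\int_0^\varrho\phi$. The form $\Phi(|u|^2)\alpha_u$ is smooth with compact support. By \eqref{e:alpha} its differential is $\phi(|u|^2)J(u)-\Phi(|u|^2)\,iR^F$.

The unit frame $t^{-n/2}\mathfrak f$ has connection form $-i(n/t)\,d\theta$. So $\alpha_u=(\im(G'/G)-\nu)\,d\theta$ on $\partial V$. As the boundary of $\Sigma\smallsetminus V$, this circle is oriented by $-d\theta$. By \eqref{e:energy} and Stokes' theorem,
\[
\|\nabla'u\|^2_{\Sigma\smallsetminus V}\ge\int_{\Sigma\smallsetminus V}\phi(|u|^2)J(u)
=\int_0^{2\pi}\Phi(|G|^2)\Big(\nu-\im\frac{G'}G\Big)d\theta+\int_{\Sigma\smallsetminus V}\Phi(|u|^2)\,iR^F.
\]
The last term is nonnegative, and the one before equals $\int\phi\,W_G\,d\varrho$. It remains to take the supremum over $\phi$.
\end{prf}

\begin{prop}\label{p:lower}
Assume {\rm($\gamma_p$)}, and let $\xi$ be admissible. Then
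\[
A[\xi]\ge\Lambda[\xi]\ge\sum_\ell\kappa_\ell^-|\xi_\ell|^2.
\]
The second inequality is an equality if $W_{G^\xi}\ge0$ almost everywhere, where
\[
G^\xi(\theta)=\frac1{\sqrt{2\pi}}\sum_{\ell\ge1}\frac{\sqrt{b_\ell}\,\xi_\ell}{\nu\,\tm_\ell}\,e^{i\ell\theta}.
\]
\end{prop}

\begin{prf}
By \eqref{e:proj} and \eqref{e:A},
\[
A[\xi]=\inf_u\big(\|k_\xi-\nabla'u\|_V^2+\|\nabla'u\|^2_{\Sigma\smallsetminus V}\big).
\]
So Lemmas \ref{l:int} and \ref{l:area} give the first inequality.

Now replace $(W_G)_+$ by $W_G$ in \eqref{e:Lambda} and use \eqref{e:intW}. The Fourier modes decouple. Those with $\ell\le0$ contribute $(\nu-\ell)|G_\ell|^2\ge0$. For $\ell\ge1$, completing the square with \eqref{e:ibp} gives
\[
\frac{|\xi_\ell-\sqrt{b_\ell}\,G_\ell|^2}{m_\ell}+(\nu-\ell)|G_\ell|^2=\kappa_\ell^-|\xi_\ell|^2+\frac{\nu\,\tm_\ell}{m_\ell}\big|G_\ell-G_\ell^\xi\big|^2.
\]
This proves the second inequality. If $W_{G^\xi}\ge0$, nothing is lost at $G=G^\xi$.
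\end{prf}

For point evaluations the sign condition is settled by the next lemma, proved in Appendix \ref{app}.

\begin{lem}\label{l:wind}
There are radii $r_p$, positive for $p>T+2$ and tending to $r$, such that $W_{G^\xi}\ge0$ almost everywhere for $\xi_\ell=t(x)^{p/2}\overline x^\ell$ and $0<|x|\le r_p$.
\end{lem}

\section{Construction of extremal surfaces}\label{S:extr}

We show here that the bounds of \eqref{e:A} and Lemma \ref{l:area} are approached within $\mathscr X_p(r)$. Fix a smooth convex function $\tau$ on $\R$ with
\begin{equation}\label{e:tau}
\tau=0\text{ on }(-\infty,0],\qquad\tau'>0\text{ on }(0,\infty),\qquad\tau'=1\text{ on }[2,\infty),\qquad\tau''\le1.
\end{equation}
The following bundles let us add curvature away from the cusp.

\begin{lem}\label{l:twist}
Let $X$ be a compact Riemann surface, let $U\subset X$ be a domain with smooth nonempty boundary, and let $b\in U$. For some $k\ge1$, the bundle $N_U=\mathscr O_X(kb)$ has a smooth metric with positive curvature on $U$, for which the canonical section $s$ satisfies $|s|<1$ on $U$ and $|s|=1$ outside $U$.
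\end{lem}

\begin{prf}
Let $\mathcal G$ be the Green function of $U$ with singularity $-\log|\zeta|^2$ at $b$. Let $f_0\in C^\infty(\overline U)$ vanish on $\partial U$ and satisfy $i\ddbar f_0>0$. By Hopf's lemma, $f=k\mathcal G+f_0$ is positive on $U$ for large $k$. Put $|s|^2=e^{-\tau(f)}$ on $U$ and $|s|=1$ elsewhere. This defines a smooth metric. Its curvature on $U$ is $\tau'(f)\,i\ddbar f_0+\tau''(f)\,i\partial f\wedge\overline\partial f>0$.
\end{prf}

\begin{prop}\label{p:extr}
For every admissible $\xi$,
\[
\sup_{\mathscr X_p(r)}A[\xi]=\sum_\ell\kappa_\ell^+|\xi_\ell|^2,\qquad\inf_{\mathscr X_p(r)}A[\xi]=\Lambda[\xi].
\]
\end{prop}

\begin{prf}
We begin with the supremum. Take $\Sigma=\mathbb P^1\smallsetminus\{0\}$. Choose a Hermitian form on $\Sigma$ and a metric on the trivial bundle $L_0$ which agree with the model near $\overline V$. Let $U=\{|z|>r\}\cup\{\infty\}$ and $b=\infty$. For large $M$, the bundle $L=L_0\otimes N_U^M$ gives an element of $\mathscr X_p(r)$.

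If $f$ is a polynomial with $f(0)=0$, then $fs^{pM}\in H^0_{(2)}(\Sigma,L^p)$ for large $M$. Its norm tends to $\|f\|_V$ by dominated convergence. So $\liminf_MA[\xi]\ge|\langle f,k_\xi\rangle|^2/\|f\|_V^2$. Such polynomials are dense in $H^0_{(2)}(V,L^p)$, and the first formula follows from \eqref{e:A}.

For the infimum, fix $G$ and $0<\varepsilon<1$. We shall construct an element of $\mathscr X_p(r)$, and a compactly supported Lipschitz section $u$ of $F$ over $\Sigma\smallsetminus V$ with trace $G$, such that
\begin{equation}\label{e:goal}
\|\nabla'u\|_{\Sigma\smallsetminus V}^2\le\int_0^\infty(W_G)_+\,d\varrho+C\varepsilon.
\end{equation}
Here and below $C$ depends only on $G$ and $\nu$. By \eqref{e:proj} and Lemma \ref{l:int}, this gives $\inf A[\xi]\le\Lambda[\xi]$. Proposition \ref{p:lower} gives the reverse inequality.

\smallskip
\emph{Step 1: a cylinder.} Consider $\R_t\times(\R/2\pi\Z)_\theta$, oriented by $d\theta\wedge dt$. It contains $V=\{t>T\}$. Let $\varphi(t)$ be smooth and nonincreasing, equal to $n/t$ for $t\ge T$ and to $\nu+\varepsilon$ for $t\le T-1$. Let $F'$ be the trivial Hermitian line bundle with the connection $d-i\varphi\,d\theta$. Then $iR^{F'}=-\varphi'\,d\theta\wedge dt\ge0$. Over $V$ the bundle $F'$ is the model bundle $F$, written in its unit frame.

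Let $\chi(t)$ be smooth and nondecreasing, equal to $0$ for $t\le T-2$ and to $1$ for $t\ge T-1$. Put $u=\chi(t)G(\theta)$ for $t\le T$. Then
\[
J(u)=(\chi^2)'\big((\nu+\varepsilon)|G|^2-\im(\overline GG')\big)\,d\theta\wedge dt.
\]
The image of this signed measure under $|u|^2$ has density
\[
W^\varepsilon(\varrho)=W_G(\varrho)+\varepsilon\,\big|\{|G|^2>\varrho\}\big|.
\]
In particular $\int(W^\varepsilon)_+\le\int(W_G)_++C\varepsilon$.

\smallskip
\emph{Step 2: handles.} We cancel positive against negative Jacobian at equal values of $|u|$. The open sets $\Omega^\pm=\{\pm J(u)>0\}$ lie in $\{T-2<t<T-1\}$. On them $u\neq0$ and the connection is flat, so $\alpha_u$ has local primitives $\vartheta$. With $\varrho=|u|^2$ we have $J(u)=d\varrho\wedge d\vartheta$. Hence $(\varrho,\vartheta)$ are local coordinates, positively oriented on $\Omega^+$ and negatively oriented on $\Omega^-$. In a suitable parallel unit frame, $u=\sqrt\varrho\,e^{i\vartheta}$.

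For $\eta>0$, a \emph{tile of level} $j$ is a subset of such a chart of the form $(j\eta,(j+1)\eta)\times(c,c+\eta)$. Adding a constant to $\vartheta$, we can arrange $c=0$ on each tile. Cover $\Omega^+\cup\Omega^-$ by finitely many disjoint charts, up to a set of $|J(u)|$-measure $\varepsilon/2$, and use a square grid in each chart. For small $\eta$ this gives finitely many disjoint tiles which cover $\Omega^+\cup\Omega^-$ up to measure $\varepsilon$.

Let $k_j^\pm$ be the number of tiles of level $j$ in $\Omega^\pm$. The difference between $(k_j^+-k_j^-)\eta^2$ and $\int_{j\eta}^{(j+1)\eta}W^\varepsilon$ is at most the uncovered measure at that level. Therefore
\begin{equation}\label{e:tiles}
\sum_j(k_j^+-k_j^-)_+\,\eta^2\le\int(W^\varepsilon)_++\varepsilon.
\end{equation}

At each level form $\min(k_j^+,k_j^-)$ disjoint pairs, each with one tile in $\Omega^+$ and one in $\Omega^-$. From the two tiles of a pair remove the same open disc of the $(\varrho,\vartheta)$-square. We take this disc smoothly bounded, relatively compact, and of area at least $(1-\varepsilon)\eta^2$. Glue the two boundary circles by the identity in these coordinates, and identify the two parallel frames.

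Because the two charts have opposite orientations, the result is again an oriented surface, with one handle for each pair. It carries a Hermitian line bundle with connection, still denoted $F'$, which is flat near the seams. The section $u$ is continuous across the seams and Lipschitz. Let $Y$ be the compact piece obtained from $\{T-2\le t\le T\}$. On $Y$ the positive Jacobian comes from the unpaired tiles, the uncovered set, and the rims of the paired tiles. So \eqref{e:tiles} gives
\begin{equation}\label{e:J+}
\int_YJ(u)_+\le\int(W_G)_++C\varepsilon.
\end{equation}

\smallskip
\emph{Step 3: the complex structure.} Let $g_0$ be a smooth metric on $Y$, and let $\lambda_1,\lambda_2$ be the singular values of $\nabla u$ for $g_0$. Then $|J(u)|=2\lambda_1\lambda_2\,dv_{g_0}$. For the bounded measurable metric $g=\re\langle\nabla u,\nabla u\rangle+\delta g_0$, with $\delta>0$, we have
\[
|\nabla u|_g^2\,dv_g\le2\sqrt{(\lambda_1^2+\delta)(\lambda_2^2+\delta)}\;dv_{g_0}.
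\]
Hence $\int_Y|\nabla u|_g^2\,dv_g<\int_Y|J(u)|+\varepsilon$ for small $\delta$.

Approximate $g$ almost everywhere by smooth metrics which are uniformly comparable to $g_0$ and equal to $\frac14dt^2+d\theta^2$ near $\partial Y$. By dominated convergence, the last inequality holds for one of them. This metric defines a complex structure on $Y$. It matches the structure given by $z=e^{-t/2+i\theta}$ on the two ends. For this structure, \eqref{e:energy} and \eqref{e:J+} give \eqref{e:goal}.

Adding the points $a=\{z=0\}$ and $b=\{z=\infty\}$, we obtain a compact Riemann surface $X$. The operator $\nabla''$ makes $F'$ a holomorphic bundle on $X\smallsetminus\{a,b\}$, with Chern connection $\nabla$ and $iR^{F'}\ge0$. Near $\overline V$ it has the holomorphic frame $\mathfrak f=T^{n/2}\exp(\frac12\int_T^t\varphi)$, and $|\mathfrak f|^2=t^n$ on $V$.

\smallskip
\emph{Step 4: the polarization.} Put $\Sigma=X\smallsetminus\{a\}$. It remains to realize $F'$, over $V\cup Y$, as $L^p\otimes T^{(1,0)}\Sigma$.

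Extend $K_X\otimes F'$ over $a$ by the frame $dw\otimes\mathfrak f$. On the open Riemann surface $X\smallsetminus\{b\}$ this bundle is holomorphically trivial. In a trivialization, the frame becomes a function without zeros on a neighborhood of $\{|z|\le r\}$. Let $\mathfrak e$ be a $p$-th root of this function, viewed as a local frame of the trivial bundle $L_0$ on $X$. Give $L_0$ a smooth metric over $\Sigma$ with $|\mathfrak e|^2=t$ near $\overline V$.

Take $U=X\smallsetminus\{|z|\le r\}$. For large $M$, the bundle $L_1=L_0\otimes N_U^M$ has positive curvature on $\Sigma$. Away from $b$ we identify it with $L_0$ by means of $s^M$. There is a unique Hermitian form on $\Sigma\smallsetminus\{b\}$ for which $L_1^p\otimes T^{(1,0)}\Sigma\cong F'$ is an isometry, and it equals $\omega_{\D^*}$ on $V$. Modify it on $\{t<T-3\}$ to get a smooth Hermitian form $\omega_\Sigma$ on $\Sigma$.

Finally let $L=L_1\otimes N_{U'}^{M'}$, with $U'=\{t<T-2\}\cup\{b\}$. This changes nothing over $V\cup Y$. Conditions ($\alpha$), ($\beta$) and \eqref{e:cusp} hold, and so does ($\gamma_p$) when $M'$ is large.
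\end{prf}

\section{Proofs of the main results}\label{S:proofs}

We first derive Theorems \ref{t:main} and \ref{t:exact} and the two corollaries. We then prove Theorems \ref{t:fixed} and \ref{t:nopos}.

\begin{prf}[Proof of Theorem \ref{t:main}]
By \eqref{e:A} and Proposition \ref{p:lower}, the inequality \eqref{e:main1} holds for all admissible $\xi$. In particular $B_p^-\le B_p\le B_p^+$. The matrix $A^0$ satisfies \eqref{e:main1} as well, so $|A[\xi]-A^0[\xi]|\le\sum d_\ell|\xi_\ell|^2$. Since $A-A^0$ is Hermitian, it follows that
\begin{equation}\label{e:bil}
\Big|\sum_{j,\ell}(A-A^0)_{j\ell}\,\overline\xi_j\xi'_\ell\Big|^2\le\sum_jd_j|\xi_j|^2\,\sum_\ell d_\ell|\xi'_\ell|^2.
\end{equation}
Taking $\xi_j=t(x)^{p/2}\overline x^j$ and $\xi'_\ell=t(y)^{p/2}\overline y^\ell$ gives \eqref{e:main2}.
\end{prf}

\begin{prf}[Proof of Theorem \ref{t:exact}]
Part (ii) and the supremum in (i) are cases of Proposition \ref{p:extr}. Part (iii) follows from Propositions \ref{p:lower} and \ref{p:extr} and Lemma \ref{l:wind}.

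For the infimum in (i), let $\xi$ be the $\ell$-th unit vector. If $G$ is a multiple of $e^{i\ell\theta}$, then $W_G$ has the sign of $\nu-\ell$. For $\ell\le\nu$, Proposition \ref{p:lower} gives $\Lambda[\xi]=\kappa_\ell^-$. For $\ell>\nu$, the choice $G_\ell=b_\ell^{-1/2}$ gives $\Lambda[\xi]=0$.
\end{prf}

\begin{prf}[Proof of Corollary \ref{c:size}]
Theorem \ref{t:exact} and Proposition \ref{p:asym} give \eqref{e:size}.

The covariant derivative of $z^\ell\mathfrak e^p$ is $(p-\ell t)\,\partial\log t\otimes z^\ell\mathfrak e^p$. The form $d\log t$ is bounded for $\omega_{\D^*}$, together with all its covariant derivatives. So $|z^\ell|_{C^k(h^p)}\le C_k(p+\ell t)^k|z^\ell|_{h^p}$, and \eqref{e:conc} yields
\[
\sum_\ell d_\ell\,|z^\ell|^2_{C^k(h^p)}\le C(pt)^{2k}E_p\qquad\text{for }|z|\le r'.
\]
Applying \eqref{e:bil} to the components of these derivatives gives the first estimate of \eqref{e:Ck}. The second follows from \eqref{e:main2}, \eqref{e:mono} and \eqref{e:size}, because $B_p^{\D^*}(x)\sim p/2\pi$ for fixed $x$ \cite[Proposition 3.3]{AMM1}.
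\end{prf}

\begin{prf}[Proof of Corollary \ref{c:cusp}]
Let $\Sigma$ be $\Gamma\backslash\mathbb H$ with its elliptic points removed. Then $H^0_{(2)}(\Sigma,K_\Sigma^p)$ is the space of cusp forms of weight $2p$, since isolated points are removable for square integrable holomorphic functions.

By Shimizu's lemma \cite{Sh}, the quotient of $\{\im\tau>1\}$ by $\Z$ embeds in $\Sigma$. In the coordinate $z=e^{2\pi i\tau}$ we have $t=4\pi\im\tau$. The area form is $\omega_{\D^*}$, and a constant multiple of $d\tau^{\otimes p}$ has squared norm $t^{2p}$. Moreover $F=K_\Sigma^{p-1}$ is positive. By Remark \ref{r:gen}, Theorem \ref{t:main} applies with exponent $2p$ and any $T>4\pi$. Now let $T\to4\pi$.
\end{prf}

\begin{prf}[Proof of Theorem \ref{t:fixed}]
For large $p$, \eqref{e:BK} and ($\beta$) give $\|\nabla'u\|^2\ge cp\|u\|^2$, on $\Sigma$ as well as on $\D^*$. Let $\mathcal H$ be the completion of $C_0^\infty(\Sigma,F)$ for the norm $\|\nabla'u\|$. It consists of $L^2$ sections, and $\nabla'\mathcal H$ is the orthogonal complement of $H^0_{(2)}(\Sigma,L^p)$.

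\smallskip
\emph{Step 1: $\delta_p=\OO(p^{-\infty})$.} Let $\xi$ be admissible. Put $\Delta=\|k_\xi-Pk_\xi\|^2=\|k_\xi\|^2-A[\xi]$, and let $\Delta^0$ be the same quantity on $\D^*$. Both lie between $0$ and $\sum d_\ell|\xi_\ell|^2$. Write $k_\xi-Pk_\xi=\nabla'u$ with $u\in\mathcal H$.

Let $\chi$ be a real smooth function which vanishes near $\partial V$ and equals $1$ outside a compact set. By Lemma \ref{l:int}, $\langle\nabla'u,\nabla'(\chi^2u)\rangle=\langle k_\xi,\nabla'(\chi^2u)\rangle=0$. Expanding gives $\|\nabla'(\chi u)\|=\|u\,\partial\chi\|$.

Put $\chi_0=1$. For $j\ge1$ let $\chi_j$ vanish on $\{|t-T|\le jp^{-1/4}\}$ and equal $1$ outside $\{|t-T|<(j+1)p^{-1/4}\}$, with $|d\chi_j|\le Cp^{1/4}$. Then
\[
\|\nabla'(\chi_ju)\|\le Cp^{1/4}\|\chi_{j-1}u\|\le C'p^{-1/4}\|\nabla'(\chi_{j-1}u)\|.
\]
So $v=(1-\chi_j)u$ satisfies $\|\nabla'v\|^2\le(1+\OO(p^{-j/4}))\Delta$ and $\langle k_\xi,\nabla'v\rangle=\Delta$.

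The functions $\log(|\mathfrak e|_h^2/t)$ and $\log(\omega_\Sigma/\omega_{\D^*})$ are smooth near $\partial V$ and vanish on $V$. Hence $\log(|\mathfrak f|^2/t^n)$ is $\OO(p^{-\infty})$ in $C^1$ on the support of $v$. Using $v$ in the second formula of \eqref{e:proj} on $\D^*$, we get $\Delta^0\ge(1-\OO(p^{-j/4}))\Delta$, uniformly in $\xi$. The roles of the two surfaces can be exchanged. Thus $|A[\xi]-A^0[\xi]|\le\OO(p^{-\infty})\sum d_\ell|\xi_\ell|^2$, and we conclude as in \eqref{e:bil}.

\smallskip
\emph{Step 2: a larger cusp gives an exponential gain.} Suppose that \eqref{e:cusp} holds on $\{t>T'\}$ with $T'<T$, and mark the corresponding quantities with a prime. By \eqref{e:conc} and \eqref{e:coefas}, for $x\in V$, small $\eta>0$ and large $p$,
\[
E'_p(x)\le Ct^p\sum_{\ell\le\ell_1}\frac{b'_\ell(\kappa_\ell^0)^2}\nu|x|^{2\ell},\qquad\ell_1=n\Big(\frac2{T+T'}+\eta\Big).
\]
We have $\log(T/T')>2(T-T')/(T+T')$. So for small $\eta$, the quotient $b'_\ell/b_\ell=(T'/T)^ne^{\ell(T-T')}$ is exponentially small, uniformly for $\ell\le\ell_1$. By \eqref{e:ibp}, $E_p'\le Ce^{-\varepsilon p}E_p$ on $V$. Theorem \ref{t:main} for $T'$ now gives $\delta_p=\OO(e^{-\varepsilon p})$.

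\smallskip
\emph{Step 3: the converse, approximation of monomials.} Assume $\delta_p=\OO(e^{-\varepsilon p})$, and put $H=|\mathfrak e|_h^2$. Since $\partial_tH=1$ on $\partial V$, we can choose $T_0<T$ so that $H<T$ on $\{T_0\le t<T\}$.

Below, $j,\ell\ge1$ are fixed and implied constants may depend on them. We call a quantity \emph{negligible} if it is $\OO(T_1^p)$ for some $T_1<T$ independent of $j$ and $\ell$. Let $k_j$ equal $z^j$ on $V$ and $0$ elsewhere. Put
\[
\sigma_j=Pk_j,\qquad\rho_j=k_j-\sigma_j,\qquad\mu_j=m_j/m_j^0,\qquad f_j=\mu_jz^j-\sigma_j.
\]
Then $\mu_j\to1$. The function $f_j$ is holomorphic on $\{t\ge T_0\}$, and $f_j=-m_j\sum_\ell(A-A^0)_{\ell j}z^\ell$.

By \eqref{e:main1} and \eqref{e:ibp}, $\|\rho_j\|^2\le m_j^2d_j=\OO(T^p)$. Outside $V$ we have $\sigma_j=-\rho_j$. The mean value inequality therefore gives $|f_j|=\OO(e^{Kp})$ on the circle $t=(T_0+T)/2$, with $K$ independent of $j$.

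On the circle $t(y)=(2n+2)/j-T$, the sum \eqref{e:sumw} is dominated by its $j$-th term. So $E_p(y)=\OO(d_jt(y)^p|y|^{2j})$ there. Apply Cauchy's formula to $B_p-B_p^{\D^*}$ on such circles, first in one variable and then in both. This gives
\begin{equation}\label{e:fj}
|f_j(x)|^2t(x)^p=\OO(e^{-2\varepsilon p}T^p)E_p(x)\quad(x\in V),\qquad\langle f_j,z^\ell\rangle_V=\OO(e^{-\varepsilon p}T^p).
\end{equation}

For each $\eta>0$, the functions $E_p$ are uniformly bounded on $\{t\ge T+\eta\}$. Hence $|f_j|=\OO(e^{-\varepsilon p})$ on the circle $t=T+\eta$. By the three circles theorem we can fix $\eta$, independent of $j$, such that $|f_j|=\OO(e^{-\varepsilon p/2})$ on $\{t\ge T-\eta\}$. We also require $(T+\eta)e^{-\varepsilon}<T$. Using this bound for $|t-T|\le\eta$, and \eqref{e:fj} for $t\ge T+\eta$, we see that
\begin{equation}\label{e:fneg}
\int_{t\ge T-\eta}|f_j|^2H^p\,\omega_\Sigma\quad\text{is negligible.}
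\end{equation}

\smallskip
\emph{Step 4: the converse, a moment problem.} Since $\langle\sigma_j,\rho_\ell\rangle=0$,
\begin{equation}\label{e:orth}
\langle\sigma_j,\sigma_\ell\rangle_{\Sigma\smallsetminus V}=\langle\sigma_j,\rho_\ell\rangle_V=\big\langle\mu_jz^j-f_j,\,(1-\mu_\ell)z^\ell+f_\ell\big\rangle_V.
\end{equation}
By \eqref{e:fj} and \eqref{e:fneg}, the right side equals, up to a negligible term,
\[
\mu_j(1-\mu_j)m_j\,\delta_{j\ell}=\mu_j\mu_\ell\int_{\D^*\smallsetminus V}z^j\overline z^\ell\,t^p\omega_{\D^*}.
\]

Let $\chi$ be a cut-off function equal to $1$ on $\{t\ge T-\eta/2\}$ and supported in $\{t>T-\eta\}$. Write $\rho_\ell=\nabla'u$ with $u\in\mathcal H$, so that $\|u\|^2=\OO(T^p)$. As $\sigma_j$ is orthogonal to $\nabla'((1-\chi)u)$,
\[
\langle(1-\chi)\sigma_j,\sigma_\ell\rangle=-\langle\sigma_j,(1-\chi)\nabla'u\rangle=-\langle\sigma_j,u\,\partial\chi\rangle.
\]
This is negligible, because on the support of $d\chi$ the function $\sigma_j$ is $\OO(1)$ and $\max H<T$. In the rest of the left side of \eqref{e:orth} we may replace $\sigma_j$ by $\mu_jz^j$, by \eqref{e:fneg}. We obtain $T_1<T$ such that, for all $j,\ell\ge1$,
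\begin{equation}\label{e:mom}
\int_{T-\eta<t<T}\chi\,z^j\overline z^\ell\,\big(H^p\omega_\Sigma-t^p\omega_{\D^*}\big)=\OO(T_1^p).
\end{equation}

Push forward $\chi z^j\overline z^\ell\omega_\Sigma$ by $H$, and $\chi z^j\overline z^\ell\omega_{\D^*}$ by $t$, from this annulus. The difference is a measure on $[0,T]$ whose $p$-th moment is \eqref{e:mom}. Its Cauchy transform therefore extends holomorphically to $\{|\zeta|>T_1\}$, so the measure is supported in $[0,T_1]$. Thus, for every continuous $\phi$ vanishing on $[0,T_1]$,
\[
\int_{T-\eta<t<T}\chi\,z^j\overline z^\ell\,\big(\phi(H)\omega_\Sigma-\phi(t)\omega_{\D^*}\big)=0.
\]
By the Stone--Weierstrass theorem, the functions $z^j\overline z^\ell$ with $j,\ell\ge1$ span a dense subspace of the continuous functions on the closed annulus. So $\phi(H)\omega_\Sigma=\phi(t)\omega_{\D^*}$ wherever $\chi=1$. Since $\phi$ is arbitrary, $H=t$ and $\omega_\Sigma=\omega_{\D^*}$ for $t>\max(T_1,T-\eta/2)$.
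\end{prf}

\begin{prf}[Proof of Theorem \ref{t:nopos}]
(i) Let $\psi\le0$ satisfy \eqref{e:psi}. The metric $he^{-\psi}$ equals $h$ on $\D^*_{r'}$ and satisfies ($\gamma_p$) for large $p$. Since $he^{-\psi}\ge h$, formula \eqref{e:A} shows that $A[\xi]$ is at least as large for $h$ as for $he^{-\psi}$. The lower bound in \eqref{e:main1} now follows from Theorem \ref{t:main} and Remark \ref{r:gen}. The upper bound uses no curvature condition. Then \eqref{e:bil} and its consequences follow as before.

\smallskip
(ii) Elements of $H^0_{(2)}(\Sigma,L^p)$ extend to $\overline\Sigma$ and vanish on $D$. So this space is zero if $\deg L\le0$, and then $r_0=0$ by (i).

Suppose $\deg L>0$. Small neighborhoods of the punctures have small area. Hence there is a positive form $\Omega$ on $\Sigma$, equal to $\frac12\omega_\Sigma$ near $a$ and to $\omega_\Sigma$ near the other punctures, with $\int_\Sigma\Omega=2\pi\deg L=\int_\Sigma iR^L$. Let $\lambda\in C^\infty(\Sigma)$ equal $\frac12\log t$ near $a$ and vanish outside $V$. The form $\Omega-iR^L-i\ddbar\lambda$ has compact support and integral zero. So it equals $i\ddbar f$ with $f\in C^\infty(\overline\Sigma,\R)$.

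The function $\psi_0=\lambda+f$ satisfies $iR^L+i\ddbar\psi_0=\Omega$. It is bounded away from $a$ and tends to $+\infty$ at $a$, where $i\partial\psi_0\wedge\overline\partial\psi_0=(\frac14+o(1))\omega_\Sigma$. With $\tau$ as in \eqref{e:tau}, put $\psi_1=-\tau(M-\psi_0)$. This function is bounded, nonpositive, and zero near $a$. Moreover
\[
iR^L+i\ddbar\psi_1=(1-\tau')\,iR^L+\tau'\,\Omega-\tau''\,i\partial\psi_0\wedge\overline\partial\psi_0.
\]
The right side equals $\Omega$ where $\psi_0\le M-2$. For large $M$ the remaining set is a small neighborhood of $a$, and there the right side is at least $(\frac12-\frac13)\omega_\Sigma$. Hence $r_0>0$.

\smallskip
(iii) Suppose that $\min_{|x|=r'}B_p(x)\ge e^{-o(p)}$ along a subsequence. Then $\deg L>0$, so $\psi_1$ is available. We also have $\sup_\Sigma B_p\le e^{o(p)}$. On compact sets this is the mean value inequality, and near each puncture $B_p\le B_p^+=\OO(p^{3/2})$.

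Given $0<\eta<1$, we can therefore choose $p$ so that $\psi_2=\frac1p\log B_p-\eta$ is nonpositive on $\Sigma$ and at least $-2\eta$ on $\{|z|=r'\}$. It is smooth off its poles, and $iR^L+i\ddbar\psi_2\ge0$. Put $\psi_3=(1-\eta)\psi_2+\eta\psi_1$.

Fix $r''\in(r_0,r')$. Choose a smooth $\psi_4\le0$ on $V$ which equals $0$ on $\D^*_{r''}$ and a negative constant near $\{|z|=r'\}$. Multiplying it by a small constant, we may assume $iR^L+i\ddbar\psi_4\ge\frac12\omega_\Sigma$. For small $\eta$ we have $\psi_4<\psi_3-3\eta$ near that circle.

Let $\psi$ be the regularized maximum \cite[Lemma I.5.18]{De}, with parameter $\eta/2$, of $\psi_1-2\eta$, $\psi_3-2\eta$ and $\psi_4$. The last function is omitted outside $\D^*_{r'}$. Then $\psi$ is smooth, and $iR^L+i\ddbar\psi\ge\varepsilon\omega_\Sigma$ for some $\varepsilon>0$. It equals $\psi_4$ at the points of $\D^*_{r'}$ where $\psi_4\ge-\eta$, and it is negative elsewhere. So $\psi$ satisfies \eqref{e:psi} on $\D^*_{r''}$, which contradicts $r''>r_0$.
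\end{prf}

\appendix
\section{Proof of Lemma \ref{l:wind}}\label{app}

We reduce the sign of $W_{G^\xi}$ to an inequality for the means of a subharmonic function, and prove that inequality by passing to the limit $n\to\infty$.

By rotation we may assume $x=re^{-\sigma}$ with $\sigma>0$. Then $G^\xi(\theta)$ is a positive multiple of $g_n(\sigma-i\theta)$, where
\[
g_n(\zeta)=\sum_{\ell\ge1}c_n(\ell)e^{-\ell\zeta},\qquad\frac1{c_n(\lambda)}=\int_0^\infty s\Big(1+\frac sT\Big)^{n-1}e^{-\lambda s}ds.
\]
We write $\zeta=\sigma+i\theta$. The function $U_n=\log|g_n|+\nu\sigma$ is subharmonic on $\{\sigma>0\}$, and it is even and $2\pi$-periodic in $\theta$. Let $j_n(\sigma)$ be its mean over $\theta$.

\medskip
\emph{Step 1: a criterion.} We claim that $W_{G^\xi}\ge0$ almost everywhere for all $\sigma\ge\sigma_0$, provided that
\begin{equation}\label{e:crit}
j_n(\sigma_0)\ge U_n(\sigma_1)\quad\text{for some }\sigma_1\in(0,\sigma_0).
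\end{equation}

For $c\in\R$, the function $M_c(\sigma)=\int_0^{2\pi}\max(U_n(\sigma+i\theta),c)\,d\theta$ is convex. The coefficients of $g_n$ are positive, so $U_n(\sigma_1+i\theta)\le U_n(\sigma_1)$. Thus \eqref{e:crit} gives
\[
M_c(\sigma_0)\ge2\pi\max(U_n(\sigma_1),c)\ge M_c(\sigma_1).
\]
Hence $M_c$ is nondecreasing on $[\sigma_0,\infty)$.

Fix $\sigma\ge\sigma_0$. For all but countably many $c$ we have $M_c'(\sigma)=\int_{\{U_n>c\}}\partial_\sigma U_n\,d\theta$. Since $\partial_\sigma U_n=\nu-\im((G^\xi)'/G^\xi)$, this integral is $W_{G^\xi}(\varrho)$, where $\varrho$ is a fixed multiple of $e^{2c}$. The claim follows.

If $p>T+2$, then $\nu>1$ and $j_n(\sigma)=(\nu-1)\sigma+\OO(1)\to+\infty$ as $\sigma\to\infty$. So \eqref{e:crit} holds for large $\sigma_0$, and we can take $r_p>0$. It remains to prove \eqref{e:crit} for each fixed $\sigma_0>0$ and all large $n$.

\medskip
\emph{Step 2: the real axis.} Let $I(\sigma)=\sigma/T-\log(1+\sigma/T)$, so that $0<I(\sigma)\le\sigma^2/2T^2$ for $\sigma>0$. Restricting the integral defining $1/c_n$ to $s\ge\sigma'$ gives
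\begin{equation}\label{e:cup}
c_n(\ell)e^{-\ell\sigma'}\le\ell^2(1+\sigma'/T)^{1-n}\qquad(\sigma'\ge0).
\end{equation}
Using this with $\sigma'<\sigma$ close to $\sigma$, we get $\limsup U_n/n\le I(\sigma)$, locally uniformly on $\{\sigma>0\}$.

On the other hand, $\tm_\ell\le m^0_\ell$ means that $c_n(\ell)\ge T^{n-1}\ell^{n+1}e^{-\ell T}/n!$. Keeping only the term $\ell=\lfloor n/(T+\sigma)\rfloor$ and using Stirling's formula, we conclude that
\begin{equation}\label{e:real}
U_n(\sigma)/n\longrightarrow I(\sigma)\qquad(\sigma>0).
\end{equation}
Since $I(\sigma_1)\to0$ as $\sigma_1\to0$, it suffices to prove
\begin{equation}\label{e:liminf}
\liminf_{n\to\infty}j_n(\sigma_0)/n>0.
\end{equation}

\medskip
\emph{Step 3: analytic continuation.} The binomial formula gives
\[
\frac{\lambda^2}{c_n(\lambda)}=\sum_{k=0}^{n-1}(k+1)\frac{(n-1)!}{(n-1-k)!\,n^k}\Big(\frac\nu\lambda\Big)^k.
\]
Fix $\varepsilon>0$. By dominated convergence, this sum equals $(1-\nu/\lambda)^{-2}+o(1)$ uniformly for complex $\lambda$ with $|\lambda|\ge(1+\varepsilon)\nu$. So for large $n$, the function $c_n$ is holomorphic there and $|c_n(\lambda)|\le5|\lambda|^2$.

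Let $\lambda_0$ be the least element of $\Z+\frac12$ with $\lambda_0\ge(1+\varepsilon)\nu$. For $\sigma>0$ and $0<\theta<2\pi$, moving the line of integration to the right gives Lindel\"of's formula
\[
\sum_{\ell>\lambda_0}c_n(\ell)e^{-\ell\zeta}=-\frac1{2i}\int_{\lambda_0-i\infty}^{\lambda_0+i\infty}c_n(\lambda)\frac{e^{-\lambda(\zeta-i\pi)}}{\sin\pi\lambda}\,d\lambda.
\]
At $\lambda=\lambda_0+iy$, the integrand has modulus at most $5|\lambda|^2e^{-\lambda_0\sigma+y(\theta-\pi)}/\cosh\pi y$. So the integral is holomorphic on the whole strip $\{0<\theta<2\pi\}$, and it is locally uniformly $\OO(n^2e^{-\lambda_0\sigma})$. By periodicity, $g_n$ extends to the connected open set
\[
\Omega=\C\smallsetminus\big((-\infty,0]+2\pi i\Z\big).
\]

We bound the terms with $\ell<\lambda_0$ by \eqref{e:cup}, with $\sigma'=\sigma_+$. On compact subsets of the strip this gives $e^{U_n}=\OO(n^3e^{nI(\sigma_+)+\varepsilon\nu|\sigma|})$. The extension does not depend on $\varepsilon$. Together with Step 2, this shows that $\limsup U_n/n\le I(\sigma_+)$ locally uniformly on $\Omega$.

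\medskip
\emph{Step 4: the limit vanishes for $\sigma<0$.} We use the following compactness theorem \cite[Theorem 4.1.9]{Ho}. Let $v_n$ be subharmonic and locally uniformly bounded above on a connected open set. Either $v_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $v$. In the latter case $\limsup v_n\le v$ everywhere along that subsequence.

Start from a subsequence realizing the lower limit in \eqref{e:liminf}. By \eqref{e:real} and Step 3, a further subsequence of $U_n/n$ converges to a periodic subharmonic function $U$ on $\Omega$, with
\begin{equation}\label{e:U}
U(\zeta)\le\frac{\sigma_+^2}{2T^2}\quad\text{on }\Omega,\qquad U(\sigma)>0\quad\text{for }\sigma>0.
\end{equation}
We claim that $U=0$ on the half-strip $\{\sigma<0,\ 0<\theta<2\pi\}$.

We need Hopf's lemma for a sector, which follows from the case of a half-disc by a power map. Let $v\le0$, $v\not\equiv0$, be subharmonic on $\{0<|\zeta|<\delta,\ \pi-\pi/\gamma<\arg\zeta<\pi\}$. Then for some $c>0$ we have, near $0$ in this sector,
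\begin{equation}\label{e:hopf}
v(\zeta)\le-c\,|\zeta|^\gamma\sin\big(\gamma(\pi-\arg\zeta)\big).
\end{equation}

Suppose the claim is false. By the maximum principle, $U<0$ on the half-strip. By \eqref{e:hopf} with $\gamma=2$, we have $U\le2c\,\sigma\theta$ near $0$ in the quadrant $\{\sigma<0<\theta\}$. So $v=U-c\,\sigma\theta$ is negative there. By \eqref{e:U}, $v\le0$ also for $0\le\sigma\le2cT^2\theta$. Since $\sigma\theta$ is harmonic, \eqref{e:hopf} applies to $v$ on a sector wider than the quadrant, that is, with some $\gamma<2$.

It follows that $\delta^{-2}U(\delta\zeta)\to-\infty$ as $\delta\to0$, locally uniformly on the quadrant. But by \eqref{e:U}, these functions are uniformly bounded above on the connected set $\{|\zeta|<2\}\smallsetminus(-2,0]$, and they are positive at $\zeta=1$. This contradicts the compactness theorem and proves the claim.

\medskip
\emph{Step 5: conclusion.} Extend $U$ by $0$ to the half-plane $\{\sigma<0\}$. It is then subharmonic off $2\pi i\Z$ and locally bounded above, so it extends to a periodic subharmonic function on $\C$. Its mean $j(\sigma)$ over $\theta$ is convex on $\R$ and vanishes for $\sigma<0$.

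Suppose $j(\sigma_0)\le0$. Then $j=0$ on $(-\infty,\sigma_0]$. Since $j''$ is the mean over $\theta$ of the positive measure $\Delta U$, the function $U$ is harmonic on $\{\sigma<\sigma_0\}$. By unique continuation it vanishes there, contrary to \eqref{e:U}. Thus $j(\sigma_0)>0$.

Along our subsequence, the convex functions $j_n/n$ converge to $j$ in $L^1_{\rm loc}(0,\infty)$, hence pointwise. This proves \eqref{e:liminf} and Lemma \ref{l:wind}.\hfill$\square$

\end{document}
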